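# Radiatively stable Lorentz violation: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planck-suppressed violations of Lorentz symmetry are among the few signatures of quantum gravity that present observations can constrain. They suffer, however, from a naturalness problem, because loops turn them into unsuppressed operators of dimension three and four. We determine all the constant tensor backgrounds for which covariance alone forbids this, at every loop order and every order in the background, without supersymmetry or a separation of scales. They are either null, or invariant under a polyhedral subgroup of the *complex* Lorentz group. Exactly two families of cubic and four families of quartic dispersion relations survive, and none of them is isotropic. Two models show the protection at work without any expansion in the Lorentz violation.

## 1. Introduction

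Quantum gravity is hard to test directly, and much of its phenomenology therefore concerns small departures from Lorentz invariance. These are usually described by dispersion relations of the form

$$E^2=\mathbf p^2+m^2+\frac{C^{(3)}(E,\mathbf p)}{M}+\frac{C^{(4)}(E,\mathbf p)}{M^2}+\dots ,\tag{1}$$

where $M$ is of the order of the Planck mass and $C^{(r)}$ is a homogeneous polynomial of degree $r$, which may depend on the species.

Liberati [1] reviewed the astrophysical constraints on (1) in the effective field theory of Myers and Pospelov [2]. He stressed that these constraints matter only if terms of degree one and two are absent or very small, whereas radiative corrections generically produce them [3]. He then described a system of two Bose–Einstein condensates [4] in which, after a tuning of the microscopic parameters, an emergent symmetry suppresses the quadratic term in the spectrum of linear perturbations. He asked whether something similar could happen in the real world.

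This is the part of [1] that we improve. We give a necessary and sufficient condition for protection by covariance. It holds to all orders in interacting theories, the Standard Model included, and involves no tuning of their couplings. We then solve this condition for the two terms displayed in (1).

## 2. The naturalness problem

Several remedies have been proposed, before and after [1].

- Supersymmetry forbids the dangerous operators, but they return when it is broken [5]. Polchinski [6] singled it out as the only known protecting symmetry.
- A large separation of scales [7], or strong dynamics [8], can suppress the induced terms.
- An irreducible rank-three tensor cannot feed into operators of lower dimension at first order in that tensor [2,9]. This protection generally fails at higher orders [10].
- Euclidean lattice symmetries forbid the dangerous operators. This is familiar for the hypercubic lattice [11,12] and for the simplex lattice [13]. Its relevance to a Lorentzian world has been doubted, since a Lorentzian lattice has no comparable symmetry [6,11].
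- For a lightlike background many one-loop corrections vanish, and the same has been expected at higher loops [14]. Null irrelevant deformations are also known to be well controlled in Schrödinger holography [15].

The last three items are the closest to this work. We show that the lattice and lightlike observations are instances of two mechanisms of Lorentzian field theory, that *there is no third*, and which dispersion relations they allow. To our knowledge these results are new. The tools are standard. They come from invariant theory [16,17], from its applications to Lorentzian tensors [18], and from the theory of finite rotation groups [19].

## 3. Theoretical framework

We use the signature $(-+++)$, so that $p^2=-E^2+\mathbf p^2$.

**Spurions:** Suppose that all Lorentz violation, including any in the heavy sector or in the cutoff, enters through a finite collection $T$ of constant real tensors. We decompose $T$ into irreducible pieces, discard the scalars, and call $\mathcal V$ the representation in which it lies.

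We expand the effective action in powers of $T$, using a covariant regulator at an arbitrary scale $\Lambda$, possibly $\Lambda\sim M$. At any loop order and any order in $T$, the coefficient of an operator is then the value at $T$ of a *covariant*. By this we mean a polynomial map $\varphi:\mathcal V\to W$ that commutes with proper orthochronous Lorentz transformations.

The expansion is an assumption. Non-polynomial terms can appear when the Lorentz-violating operator acts as its own regulator [20]. Section 6 dispenses with the expansion in two models.

**Dangerous operators:** Define the spin of the representation $(j_1,j_2)$ as $s=j_1+j_2$. For scalars, fermions and field strengths the dimension exceeds the spin by one, while for a derivative the two are equal. An operator of dimension $d\le4$ with at least two fields therefore has $s\le2$. Non-scalar gauge-invariant operators with a single field are total derivatives, and the Chern–Simons term has a vector coefficient. The dangerous representations $W$ are thus

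$$(\tfrac12,\tfrac12),\quad(1,0),\quad(1,1),\quad(\tfrac32,\tfrac12),\quad(2,0)\tag{2}$$

and their conjugates. All of them occur in the minimal Standard-Model Extension [21].

We call $T$ **protected** if every covariant with values in (2) vanishes at $T$. No Lorentz-violating operator of dimension $d\le4$ is then generated in any covariant theory, not even with a small coefficient. If $T$ is not protected, some such operator can be added covariantly, and so covariance cannot exclude it.

**Boost weights:** Choose real null vectors with $n\cdot l=-1$. In a suitable frame $n\cdot p=E-p_z$ and $l\cdot p=(E+p_z)/2$. A tensor has weight $w$ if the boost $n\to tn$, $l\to l/t$ multiplies it by $t^w$. Weights are integers, they add under tensor products, and they are at most $s$ in a representation of spin $s$. We call $T$ **null** if, for some such pair, all its components have weight $w\ge1$.

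**The complex Lorentz group:** Covariants are polynomial, so they also commute with $G=SO(4,\mathbb C)$. Let $\Lambda_\pm$ be the self-dual and anti-self-dual bivectors. Then $G/\{\pm1\}=SO(3,\mathbb C)\times SO(3,\mathbb C)$ acts on $\Lambda_+\oplus\Lambda_-$, which is also the Lie algebra of $G$. We denote by $\sigma$ the complex conjugation that fixes Minkowski space. It exchanges $\Lambda_+$ and $\Lambda_-$.

**Lemma.** *A reductive subgroup $H\subset G$ fixes no nonzero vector in the representations (2) or their conjugates if and only if it acts irreducibly on $\mathbb C^4$, $\Lambda_+$ and $\Lambda_-$. In that case $\Lambda_+$ and $\Lambda_-$ are inequivalent representations of $H$.*

This follows from Schur's lemma and the decompositions

$$\begin{aligned}
\mathrm{End}\,\mathbb C^4&=(0,0)\oplus(1,0)\oplus(0,1)\oplus(1,1), &\qquad \mathrm{End}\,\Lambda_+&=(0,0)\oplus(1,0)\oplus(2,0),\\
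\mathrm{Hom}(\Lambda_+,\mathbb C^4)&=(\tfrac12,\tfrac12)\oplus(\tfrac32,\tfrac12), & \mathrm{Hom}(\Lambda_+,\Lambda_-)&=(1,1),
\end{aligned}$$

together with their conjugates. The first line makes irreducibility equivalent to the absence of invariants in $(1,0)$, $(1,1)$, $(2,0)$ and their conjugates. The second line excludes the remaining invariants, since $3\neq4$, and gives the inequivalence.

## 4. Protected backgrounds

**Theorem 1.** *A background $T\neq0$ is protected if and only if one of the following holds.*

- **(N)** *$T$ is null, and the covariants of degree one and two with values in (2) vanish at $T$.*
- **(P)** *The stabilizer $H$ of $T$ in $SO(4,\mathbb C)$ is finite and acts irreducibly on $\mathbb C^4$, $\Lambda_+$ and $\Lambda_-$.*

**Sufficiency:** Each homogeneous part of a covariant is a covariant. If $T$ is null and $\varphi$ has degree $k$, then $\varphi(T)$ contains only weights $w\ge k$. The representations (2) have $w\le2$, so only $k=1,2$ can contribute. This settles (N).

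In case (P) we have $h\varphi(T)=\varphi(hT)=\varphi(T)$ for all $h\in H$, and the Lemma gives $\varphi(T)=0$.

**Necessity:** We use the following standard facts about the linear action of a complex reductive group [16].

- The closure of an orbit contains exactly one closed orbit.
- The boundary of an orbit consists of orbits of smaller dimension.
- Points on closed orbits have reductive stabilizers.

We also use the real Hilbert–Mumford theorem [17]. It states that if the origin lies in the closure of the complex orbit of a real point, then a one-parameter subgroup $\mathbb C^*\to G$ defined over $\mathbb R$ contracts that point to the origin. In the Lorentz group such a subgroup is a power of a boost.

Let $T$ be protected, and let $\mathcal O$ be the closed orbit in the closure of $GT$. Take $T_0\in\mathcal O$, with stabilizer $H_0$. Covariants with values in (2) vanish on $GT$, and hence on $\mathcal O$.

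We first show that $H_0$ satisfies the conditions of the Lemma. Let $y$ be an $H_0$-invariant vector in a dangerous representation $W$. The map $gT_0\mapsto gy$ is well defined and regular on $\mathcal O$. Since $\mathcal O$ is a closed subvariety, it extends to a polynomial map $\psi:\mathcal V_{\mathbb C}\to W$. Average over the compact subgroup $SO(4)$:

$$\varphi(X)=\int_{SO(4)}dk\;k^{-1}\psi(kX).$$

The result commutes with $SO(4)$, and therefore with its complexification $G$. It is a covariant with $\varphi(T_0)=y$, so $y=0$.

By the Lemma, $\Lambda_\pm$ are irreducible and inequivalent under $H_0$. The Lie algebra $\mathfrak h_0$ is an $H_0$-invariant subspace of $\Lambda_+\oplus\Lambda_-$. It must therefore be $0$, $\Lambda_+$, $\Lambda_-$ or the whole algebra.

Suppose $\mathfrak h_0=\Lambda_+$. This is an ideal, so it is the stabilizer algebra at every point of $\mathcal O$. But $T$ is real and $\mathcal O$ is unique, so $\sigma\mathcal O=\mathcal O$, and the stabilizer algebra of $\sigma T_0$ is $\Lambda_-$. This is a contradiction. The case $\mathfrak h_0=\Lambda_-$ is excluded in the same way.

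If $\mathfrak h_0=0$, then $\mathcal O$ has the maximal dimension six and cannot lie in the boundary of $GT$. Hence $\mathcal O=GT$, and (P) holds.

If $\mathfrak h_0$ is the whole algebra, then $T_0=0$, because $\mathcal V$ contains no scalars. A real boost then contracts $T$ to zero, so $T$ is null and (N) holds. ∎

Two consequences are immediate.

- *A background whose irreducible pieces have $s\ge3$, and whose components have weight $w\ge2$, is protected.* Linear covariants vanish by Schur's lemma, and quadratic ones have $w\ge4$.
- *No nonzero rotationally invariant background is protected.* Its stabilizer is infinite, so (P) fails. Its irreducible pieces are multiples of the traceless parts of $u^{\otimes r}$, with $u$ timelike. These have nonzero square, while null tensors have zero square, so (N) fails.

## 5. Modified dispersion relations

We now specialize to the symmetric traceless tensors that govern (1). We identify each with the polynomial $C(p)=C^{\mu\nu\dots}p_\mu p_\nu\cdots$. Every homogeneous polynomial has exactly one traceless representative modulo $p^2$, and that representative is always the one meant.

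Introduce five linear forms, with $k=1,2,3$:

$$q_{1,2}=\frac{3p_z}{\sqrt{30}}\pm\frac{iE}{\sqrt2},\qquad q_{2+k}=-\frac{2p_z}{\sqrt{30}}+\sqrt{\tfrac23}\Big(p_x\cos\tfrac{2\pi k}{3}+p_y\sin\tfrac{2\pi k}{3}\Big).\tag{3}$$

They obey $\sum q_i=0$ and $\sum q_i^2=p^2$. Since $q_2=\bar q_1$, their power sums are real. In particular

$$Q\equiv\sqrt{30}\sum_i q_i^3=p_z^3-9E^2p_z-6p_z(p_x^2+p_y^2)+\sqrt5\,(p_x^3-3p_xp_y^2).\tag{4}$$

**Theorem 2.** *A collection of real symmetric traceless tensors of rank three and four is protected if and only if, in some inertial frame, all its members belong modulo $p^2$ to the same row of the following table. The coefficients are arbitrary real numbers, and $B_d$ is an arbitrary real homogeneous polynomial of degree $d$ in $E-p_z$, $p_x$, $p_y$.*

| Family | Cubic terms | Quartic terms |
|---|---|---|
| null | $(E-p_z)^2B_1$ | $(E-p_z)^2B_2$ |
| simplex | $\eta\,Q$ | $\eta'\sum_i q_i^4$ |
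| axial | none | $\eta\,(E^4+p_x^4+p_y^4+p_z^4)+\eta'Ep_xp_yp_z$ |
| diagonal | none | $\eta\,[p_x^4+p_y^4+\frac12(E^4-6E^2p_z^2+p_z^4)]+\eta'(E^2+p_z^2)p_xp_y$ |

A covariant of a covariant is a covariant. The table therefore also restricts the symmetric traceless couplings of rank three and four in any protected theory, whatever other tensors that theory contains.

**The null case:** Let $C$ belong to a collection of type (N), and let $C_1$ be its part of weight one. Write $\langle\,,\rangle$ for the full contraction of symmetric tensors.

The traceless part of $\langle\partial_\mu C,\partial_\nu C\rangle$ is a covariant in $(1,1)$, so it vanishes. Contracting with $l^\mu l^\nu$ gives $\langle l\cdot\partial C,\,l\cdot\partial C\rangle=0$. Now $l\cdot\partial C$ has weights $w\ge0$, and the contraction pairs $w$ with $-w$. Only $l\cdot\partial C_1$ contributes.

On polynomials of weight zero the contraction is positive definite. Indeed the monomials $(n\cdot p)^a(l\cdot p)^ap_x^bp_y^c$ are orthogonal, and their squares have sign $(n\cdot l)^{2a}=1$. Hence $l\cdot\partial C_1=0$. But $l\cdot\partial=-\partial/\partial(n\cdot p)$, and $C_1$ is divisible by $n\cdot p$. It follows that $C_1=0$.

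So only weights $w\ge2$ occur. Modulo $p^2$ we may replace $2(n\cdot p)(l\cdot p)$ by $p_x^2+p_y^2$, which gives the first row. Conversely, that row has $w\ge2$ and $s\ge3$, and is protected by Section 4.

**The finite groups:** Assume now (P). Let $\bar H$ be the image of $H$ in $SO(3,\mathbb C)\times SO(3,\mathbb C)$, and let $A_\pm$ be its two projections. Let $N_\pm$ be the intersections of $\bar H$ with the two factors, which are normal subgroups of $A_\pm$.

Since $T$ is real, $\sigma$ normalizes $H$, so $A_+\cong A_-$ and $N_+\cong N_-$. By irreducibility, $A_\pm$ is the tetrahedral, octahedral or icosahedral group, isomorphic respectively to $A_4$, $S_4$ or $A_5$. There are two cases.

*(i) $N_\pm$ trivial.* Then $\Lambda_\pm$ are inequivalent faithful unimodular triplets of $\bar H$. The groups $A_4$ and $S_4$ have only one such triplet each. Hence $\bar H\cong A_5$, acting through its two triplets, and this fixes $\bar H$ up to conjugation.

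The even permutations of five coordinates on the hyperplane $\sum q_i=0$ realize this case. So in suitable complex coordinates, with $p^2=\sum q_i^2$, we have $H=A_5$ or $H=\{\pm1\}\times A_5$. In both cases $\sigma$ normalizes the commutator subgroup $A_5$.

Invariants of $A_5$ of degree below ten are symmetric polynomials. Modulo $p^2$, the cubic and quartic ones are multiples of $\sum q_i^3$ and $\sum q_i^4$.

*(ii) $N_\pm$ nontrivial.* Every nontrivial normal subgroup of $A_4$, $S_4$ or $A_5$ contains a Klein four-group $V$. An involution in one factor lifts to elements of $G$ whose square is $-1$. Thus $-1\in H$, and all tensors of odd rank vanish.

Quartics form the representation $\mathbf 5_+\otimes\mathbf 5_-$, where $\mathbf 5$ consists of the traceless symmetric $3\times3$ matrices. The group $V$ fixes the diagonal matrices, and the tetrahedral group fixes none. A nonzero invariant quartic therefore requires $N_\pm=V$. Then $\bar H/(V\times V)\cong A_+/V$ is $\mathbb Z_3$ or $S_3$.

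Let $D\subset H$ be the preimage of $\mathbb Z_3$. Its image in $\bar H$ is the subgroup generated by the elements of order three, so $\sigma$ normalizes $D$. After an octahedral rotation in one factor, that image is generated by $V\times V$ and by the same cyclic permutation of the axes in both factors.

Write $q=(q_1,\dots,q_4)$ as a quaternion, with $p^2=\sum q_i^2$. Then

$$D=\{\,q\mapsto aqb^{-1}\;:\;a,b\in 2T,\ ab^{-1}\in Q_8\,\},$$

where $2T$ and $Q_8$ are the binary tetrahedral and quaternion groups. This group has order 96. It consists of the even permutations of $q_1,\dots,q_4$ combined with an even number of sign changes.

The $\mathbb Z_3$ acts on the diagonal matrices with eigenvalues $e^{\pm2\pi i/3}$, so $D$ has exactly two independent invariants in $\mathbf 5_+\otimes\mathbf 5_-$. They are $\sum q_i^4$ and $q_1q_2q_3q_4$, modulo $p^2$.

**Reality:** It remains to locate Minkowski space inside $\mathbb C^4$. Let $K$ be $A_5$ or $D$. In the coordinates $q$ it is a real irreducible group, normalized by $\sigma$. Write $\sigma(q)=g\bar q$, where $g\in O(4,\mathbb C)$ normalizes $K$.

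The matrices $g$ and $\bar g$ induce the same automorphism of $K$. By Schur's lemma and orthogonality, $\bar g=\pm g$. A purely imaginary matrix cannot be orthogonal, so $g$ is real, and $\sigma^2=1$ gives $g^2=1$.

The fixed space of $\sigma$ is the sum of the real $+1$ eigenspace of $g$ and $i$ times its real $-1$ eigenspace. The signature is $(-+++)$ precisely when $g$ is a reflection. The component of $q$ along its normal is then $iE$.

For $K=A_5$ the normalizer is $\{\pm1\}\times S_5$, whose only reflections are the transpositions. They are all conjugate, and the transposition $(12)$ gives (3). This is the second row.

For $K=D$ write the reflection as $q\mapsto-vq^*v$, where $v$ is its unit normal and $q^*$ is the quaternion conjugate. The map $q\mapsto q^*$ normalizes $D$, so $q\mapsto vqv$ must do so too. Hence $v$ normalizes $2T$, and lies in the binary octahedral group.

Left multiplications by $2T$ normalize $D$, and act transitively on each of the two cosets of $2T$ in that group. We may therefore take $v$ to be a coordinate axis or a face diagonal, that is

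$$q=(iE,\,p_x,\,p_y,\,p_z)\qquad\text{or}\qquad q=\Big(\frac{p_z+iE}{\sqrt2},\,\frac{p_z-iE}{\sqrt2},\,p_x,\,p_y\Big).$$

The real combinations of $\sum q_i^4$ and $q_1q_2q_3q_4$ are then the third and fourth rows.

Conversely, the last three rows are invariant under $A_5$ or $D$. These groups act irreducibly on $\mathbb C^4$ and $\Lambda_\pm$, so the Lemma shows that these rows are protected. ∎

**CPT violation:** The proof that $-1\in H$ in case (ii) made no use of the type of tensors in $T$. So *any protected background containing a CPT-odd, i.e. odd-rank, tensor is either null or has complex stabilizer $A_5$.* For a single cubic term, the sixteen-dimensional space protected at first order in [9] shrinks to a null cone of dimension five and a simplex cone of dimension seven.

**A check at second order:** The contraction $\partial_\mu\partial_\nu C\,\partial^\mu\partial^\nu C$ must be proportional to $p^2$ for a protected cubic. For the traceless isotropic tensor $C=E^3+E\mathbf p^2$ it equals $48E^2-8\mathbf p^2$, which would shift the limiting speed. For $C=(E-p_z)^3$ it vanishes. For $C=Q$ it equals $648\,p^2$.

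No real spacetime symmetry explains the last result. The real symmetries of $Q$ are the permutations that commute with $(12)$. All of them fix the vector along $z$, and so they would even allow an operator of dimension three. The protection comes from complex Lorentz transformations, and it requires neither a lattice nor a Euclidean formulation.

## 6. Two explicit models

We now show that both mechanisms can operate when the Lorentz violation is of order one at the scale $M$ and is treated exactly.

**A light-front model:** Take complex scalars with polynomial non-derivative interactions and propagators

$$\frac{-i}{k^2+m_a^2+f_a(n\cdot k)-i0},\tag{5}$$

where the $f_a$ are arbitrary continuous real functions. An example is $f(x)=\eta x^3/M+x^4/M^2$.

We define the graphs by doing the loop integrals at fixed Schwinger parameters $\alpha_e$. We regulate each line by the Lorentz-invariant Pauli–Villars factor $(1-e^{-i\alpha_e\Lambda^2})^2$, with $\Lambda$ arbitrary.

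**Theorem 3.** *A connected graph with external momenta $p_i$ depends on the $f_a$ only through their values on $[-P,P]$, where $P=\frac12\sum_i|n\cdot p_i|$. Let $\delta$ be the maximum of all the $|f_a|$ on this interval, and let $m$ be the smallest mass. If $\delta<m^2$ and $p^2>-4(m^2-\delta)$, every one-particle-irreducible self-energy graph obeys*

$$\mathcal A_0(p^2;\,m_a^2+\delta)\;\le\;\mathcal A(p)\;\le\;\mathcal A_0(p^2;\,m_a^2-\delta).\tag{6}$$

*Here $\mathcal A_0$ is the same graph with $f_a=0$, and the common coupling and phase factors are omitted.*

The derivation combines the positivity of light-front momenta with the electrical analogy for Feynman graphs [22]. Write the line momenta as $k_e=I_e+\sum_j\epsilon_{ej}r_j$, where the $r_j$ are loop momenta and $\epsilon$ is the circuit matrix. Choose the $I_e$ to conserve momentum and to satisfy Kirchhoff's law $\sum_e\alpha_e\epsilon_{ej}I_e=0$. Then

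$$\sum_e\alpha_ek_e^2=\sum_e\alpha_eI_e^2+\sum_{j,j'}\mathsf A_{jj'}\,r_j\cdot r_{j'},\qquad \mathsf A_{jj'}=\sum_e\alpha_e\epsilon_{ej}\epsilon_{ej'},$$

with $\mathsf A$ positive definite. The variables $l\cdot r_j$ enter the exponent linearly and do not appear in the $f_a$. Integrating over them gives $\prod_j\delta\big(\sum_{j'}\mathsf A_{jj'}\,n\cdot r_{j'}\big)$, which sets every $n\cdot r_j$ to zero. The graph is therefore given by its usual parametric representation, with

$$m_e^2\;\longrightarrow\;m_e^2+f_e(n\cdot I_e).$$

The numbers $n\cdot I_e$ are the currents in a network with resistances $\alpha_e$, fed by the external currents $n\cdot p_i$. Current flows from higher to lower potential, so it decomposes into paths from sources to sinks, which carry $P$ in total. Hence $|n\cdot I_e|\le P$. This proves the first claim.

For a self-energy graph, $\sum_e\alpha_eI_e^2=R\,p^2$, where $R$ is the effective resistance. Irreducibility provides two paths between the external vertices that share no line. Sending half of the current along each gives $0\le R\le\frac14\sum_e\alpha_e$.

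Under the stated conditions the expression in braces below is thus positive. The $I_e$ do not depend on the common scale of the $\alpha_e$, and we may rotate that scale to the imaginary axis. We obtain the convergent integral

$$\mathcal A(p)=\int\prod_e d\alpha_e\,\frac{\prod_e(1-e^{-\alpha_e\Lambda^2})^2}{(\det\mathsf A)^2}\,\exp\Big(-\Big\{Rp^2+\sum_e\alpha_e\big[m_e^2+f_e(n\cdot I_e)\big]\Big\}\Big).$$

The integrand is positive and $|f_e(n\cdot I_e)|\le\delta$, which gives (6). ∎

If $f_a(x)=O(x^3)$ near the origin, then $\mathcal A-\mathcal A_0=O(|n\cdot p|^3)$. No Lorentz-violating term of degree one or two appears at any loop order, even for $\Lambda\gg M$. For the one-loop bubble, for example, the cutoff can be removed:

$$\mathcal A-\mathcal A_0\;\to\;-\int_0^1dx\,\ln\left[1+\frac{xf_1\big((1-x)\,n\cdot p\big)+(1-x)f_2(x\,n\cdot p)}{x(1-x)p^2+xm_1^2+(1-x)m_2^2}\right].$$

Quantized on null planes, (5) has one particle and one antiparticle branch. Their energy is positive if $f_a(x)\ge-x^2$, as in our example for $|\eta|\le2$. We make no claim about equal-time quantization, in which lightlike Myers–Pospelov electrodynamics has extra unstable modes [23].

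**A simplex model:** Consider the Euclidean lattice generated by the five vectors $v_i=\ell\,(e_i-\frac15\sum_je_j)$ in the hyperplane $\sum x_i=0$ of $\mathbb R^5$. This is the $A_4^*$ lattice used in [13]. Place complex scalars on it, with action

$$S=\sum_x\Big\{\sum_{a,i}\Big[2\cos\theta_a\,|\phi_a(x)|^2-2\,\mathrm{Re}\big(e^{-i\theta_a}\phi_a^*(x)\phi_a(x+v_i)\big)\Big]+\mathcal U(\phi(x))\Big\},\tag{7}$$

where $\mathcal U$ is any real confining potential, mass terms included. The action is real and invariant under $S_5$. The phases cannot be removed by a field redefinition, because $\sum v_i=0$.

Using $\sum q_i=0$, the kinetic kernel is

$$2\sum_i\big[\cos\theta_a-\cos(\ell q_i-\theta_a)\big]=\ell^2\cos\theta_a\Big[\sum_iq_i^2+\frac{\ell}{3}\tan\theta_a\sum_iq_i^3+O(\ell^2q^4)\Big].$$

The ratio of $\sum\sin\ell q_i$ to $\sum(1-\cos\ell q_i)$ is bounded on the Brillouin zone. So $q=0$ is the global minimum of the kernel for all $\theta_a$ in a fixed interval around zero, independent of $\ell$. Continuing as in (3), we find

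$$E^2=\mathbf p^2+m_a^2+\frac{\ell\tan\theta_a}{3\sqrt{30}}\,Q(E,\mathbf p)+O(\ell^2).$$

This is a CPT-odd cubic term with a species-dependent coefficient and $M\sim1/\ell$.

The protection holds at any coupling. Consider a state invariant under translations and $S_5$, with exponentially decaying correlations. Every two-point function is analytic at $q=0$ and symmetric in the $q_i$. Its Taylor series has no linear term, its quadratic term is a multiple of $p^2$, and its cubic term is a multiple of $Q$.

Continuation from a lattice was criticized in [6] on grounds of unitarity. The model (7), however, is reflection positive. Define the integer time $\tau=(x_1-x_2)/\ell$. The reflection $\rho=(12)$ reverses $\tau$ and fixes the slice $\tau=0$ pointwise. Every link changes $\tau$ by at most one, so $S=S_0+S_++S_+\circ\rho$, where $S_0$ involves only the slice $\tau=0$.

In any finite symmetric region, and for any $F$ depending on the fields at $\tau\ge0$, we then have

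$$\big\langle\,\overline{F\circ\rho}\;F\,\big\rangle=\frac1Z\int d\phi_0\,e^{-S_0}\Big|\int d\phi_+\,F\,e^{-S_+}\Big|^2\ge0 .$$

In a translation-invariant infinite-volume limit, apply this inequality to the translate of $F$ by $v_1$. It shows that the translation by $v_1-v_2$, which is normal to the slices, is a positive operator. The standard reconstruction [24] then gives a Hilbert space and a non-negative self-adjoint Hamiltonian. We do not claim that this Hamiltonian, the logarithm of a transfer matrix, is strictly local.

## 7. Constraints

Protection removes the indirect bounds that would follow from induced operators of dimension three and four. The direct bounds remain [1,25], and we derive no new numerical limits here.

In QED, contract the three operators of [2,9] with one protected cubic tensor $C$. With a suitable normalization of the coefficients, the high-energy dispersion relations along a direction $\hat{\mathbf p}$ are

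$$\omega_\pm^2=k^2\pm\xi\,c(\hat{\mathbf p})\frac{k^3}{M},\qquad E_\pm^2=\mathbf p^2+m^2+\eta_\pm\,c(\hat{\mathbf p})\frac{|\mathbf p|^3}{M},\qquad c(\hat{\mathbf p})=C(1,\hat{\mathbf p}).$$

A birefringence or time-of-flight limit from a given source thus applies to $\xi c$ in its direction. In the frame of Theorem 2, the only possible sky patterns are

$$c\propto(1-\cos\vartheta)^2\big[b_0(1-\cos\vartheta)+\sin\vartheta\,(b_1\cos\phi+b_2\sin\phi)\big]$$

with real $b_0,b_1,b_2$, and

$$c\propto7\cos^3\vartheta-15\cos\vartheta+\sqrt5\,\sin^3\vartheta\cos3\phi .$$

Both have zeros on the sky, so a single source cannot bound their amplitude unless the orientation is known.

## 8. Conclusions

Lorentz violation by higher-dimensional operators can be radiatively stable to all orders without supersymmetry, a separation of scales or tuned couplings. Covariance guarantees this in exactly two ways, through boost weights or through a finite complex symmetry. For cubic and quartic dispersion relations the possibilities reduce to the table in Section 5. The isotropic relations considered in [1] are not among them, and so they require a mechanism beyond covariance.

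The classification concerns constant tensors in flat spacetime, order by order in those tensors. Additional internal or discrete symmetries could protect further backgrounds, and we have not addressed dynamical gravity. Nor have we explained why a theory of quantum gravity should select a null or a polyhedral background. What we have shown is that, once such a background is present, radiative corrections cannot turn it into renormalizable Lorentz violation.
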